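\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\Red}{Red}

\begin{document}

\begin{center}
{\Large Structure constants for hyperbolic cohomology of Grassmannians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li, Morse and Shields expanded skew dual stable Grothendieck polynomials in the
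straight-shape basis by counting Yamanouchi set-valued tableaux. These polynomials are the
multiplicative case of a family $g_{\nu/\lambda}$ that exists for every formal group law.
We give a positive rule for the expansion of $g_{\nu/\lambda}$ for the hyperbolic law
$(x+y+axy)/(1-bxy)$, of which $K$-theory is the case $(a,b)=(-1,0)$. The coefficients lie in
$\mathbb N[a,b]$ and count the reductions of a planar web to the web of a prescribed
Yamanouchi word. The rule also holds equivariantly. Its range is the largest possible:
a real formal group law has nonnegative coefficients if and only if it is hyperbolic with $a,b\geq0$.
\end{abstract}

\section{Introduction}

The Littlewood-Richardson numbers govern both the product of Schubert classes in
the cohomology of a Grassmannian and the Schur expansion of a skew Schur function.
Each of these roles has a counterpart in $K$-theory. Buch~\cite{Buch} computed the product
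of stable Grothendieck polynomials $G_\lambda$ with set-valued tableaux, and Lam and
Pylyavskyy~\cite{LP} described the dual basis $g_\lambda$ with reverse plane partitions.
Li, Morse and Shields~\cite{LMS} then proved directly that in the expansion
\begin{equation}\label{eq:skew}
g_{\nu/\lambda}=\sum_\mu c_{\lambda\mu}^\nu\,g_\mu\,,
\end{equation}
the number $(-1)^{|\nu|-|\lambda|-|\mu|}c_{\lambda\mu}^\nu$ counts column
$\lambda$-Yamanouchi set-valued tableaux of shape $\mu$ and weight $\nu-\lambda$.

Cohomology and $K$-theory correspond to the formal group laws $x+y$ and $x+y-xy$.
Any formal group law has divided difference operators~\cite{BE,HMSZ,CZZ}, and these produce
symmetric functions $G_\lambda$, $g_\lambda$, $g_{\nu/\lambda}$ and an
expansion~\eqref{eq:skew}. The $c_{\lambda\mu}^\nu$ are then structure constants of the
Grassmannian in the corresponding oriented cohomology theory. The next case after $K$-theory
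is the \emph{hyperbolic} law
\begin{equation}\label{eq:hyp}
F_{a,b}(x,y)=\frac{x+y+axy}{1-bxy}\,,
\end{equation}
whose Schubert calculus was developed by Lenart and Zainoulline~\cite{LZ} and by Lenart, Su,
Zainoulline and Zhong~\cite{LSZZ}.

Buch's rule has been extended to equivariant $K$-theory by Pechenik and Yong~\cite{PY} and by
Wheeler and Zinn-Justin~\cite{WZ}, and there are signed formulas in quantum
$K$-theory~\cite{GKM}. For other formal group laws, Goldin and Zhong~\cite{GZ} give a general
formula that involves cancellation, and Hornbostel and Perrin~\cite{HP} treat products with
smooth Schubert varieties. The closest earlier result is the puzzle rule of Knutson and
Zinn-Justin~\cite{KZ} for the motivic Segre classes of open Schubert cells. Those classes form
a different basis, and passing from it to $\{G_\lambda\}$ turns their rule into an alternating sum.
To our knowledge, no positive rule for~\eqref{eq:skew} has been given when $b\neq0$.

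We find such a rule for all $a$ and $b$. To $\nu$ we attach a planar trivalent graph,
a web in the sense of Kuperberg~\cite{Kup}. It is reduced by collapsing faces with two sides and by resolving
faces with four sides in either of two ways. Theorem~\ref{thm:main} states that
$$
c_{\lambda\mu}^\nu=\sum_\rho a^{d(\rho)}\,b^{(|\nu|-|\lambda|-|\mu|-d(\rho))/2}\ \in\ \mathbb N[a,b]\,.
$$
Here $\rho$ runs over the reductions that end at the web of a Yamanouchi word built from
$\lambda$ and $\mu$, and $d(\rho)$ is the number of collapsed faces. The theorem of~\cite{LMS}
computes the part of this polynomial that is free of $b$. Theorem~\ref{thm:equiv} is the
equivariant version of our rule. It is natural to ask for a positive rule for every formal
group law, but Theorem~\ref{thm:converse} shows that none exists: over $\mathbb R$,
the $c_{\lambda\mu}^\nu$ are nonnegative, or alternate in sign, only for hyperbolic laws.

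The proof takes place on the dual side. We identify $g_\nu$ with a cup diagram and compute its
coproduct by an operator on words in three letters. This operator and the Yang-Baxter argument
behind it are those of~\cite{KZ}; we give a complete proof in the form that we need. The new
step is to recognize the input of the operator, and the tensor products of cup diagrams in
its output, as projections of the basis webs of Khovanov and Kuperberg~\cite{KK}.
All other basis webs contribute zero to the output, and the cancellation disappears.

\section{Preliminaries}

Let $R$ be a commutative ring, $\Lambda$ the ring of symmetric functions over $R$, and
$\hat\Lambda$ its completion by degree. The Hall inner product, for which the Schur functions
$s_\lambda$ are orthonormal, pairs $\Lambda$ with $\hat\Lambda$. The \emph{order} of a power
series is the least degree of a nonzero term.

Fix $k,m\geq1$ and put $n=k+m$. Let $\Y$ be the set of partitions with at most $k$ rows and at
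most $m$ columns. We encode $\lambda\in\Y$ by the binary word $\sigma(\lambda)$ of length $n$
with ones in the positions $\lambda_i+k+1-i$, for $1\leq i\leq k$. Thus $\sigma(\emptyset)=1^k0^m$,
and adding a cell in row $i$ and column $j$ changes $10$ to $01$ in positions $k+j-i$ and $k+j-i+1$.

Suppose that $A_1,A_2,\ldots$ are operators with $A_iA_j=A_jA_i$ for $|i-j|>1$. We write
$A_\lambda$ for the product of the $A_{k+j-i}$ over the cells $(i,j)$ of $\lambda$, applied in
an order in which $\lambda$ can be built up one cell at a time. Two such orders differ by
commutations, so the choice is immaterial. For example, $A_{(2,2)}=A_2A_1A_3A_2$ when $k=2$.

A \emph{formal group law} is a commutative and associative operation
$x\oplus y=F(x,y)\in R[[x,y]]$ with $x\oplus0=x$. The series $x\ominus y$ is defined by
$(x\ominus y)\oplus y=x$. It vanishes at $x=y$, and so
$$
x\ominus y=\frac{x-y}{P(x,y)}\qquad\text{for a series $P$ with }P(x,0)=1\,.
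$$
For the law~\eqref{eq:hyp} we have $P(x,y)=1+ay+bxy$.

Let $\tau_i$ interchange $x_i$ and $x_{i+1}$, and let
$\partial_if=(f-\tau_if)/(x_i-x_{i+1})$. The \emph{Demazure operators} of $F$ are
\begin{equation}\label{eq:dem}
X_i=P(x_{i+1},x_i)\,\partial_i\,,\qquad\text{so that}\qquad
\tau_i=1+(x_{i+1}\ominus x_i)\,X_i\,.
\end{equation}
They need not satisfy the braid relations, but $X_\lambda$ is always well defined.

\section{Hyperbolic Littlewood-Richardson coefficients}

\subsection{Duality}

For $f\in\hat\Lambda$ and a partition $\nu$ with at most $k$ rows, consider the constant term
of $X_\nu f(x_1,\ldots,x_k)$. It does not depend on $k$, because $X_\nu$ does not involve $x_1$
when $\nu$ has fewer than $k$ rows. It vanishes when $f$ has order greater than $|\nu|$. When
$f$ is homogeneous of degree $|\nu|$, it equals $\partial_\nu f=\langle s_\nu,f\rangle$.
This justifies the following definition.

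\begin{definition}
Let $g_\nu=s_\nu+(\text{terms of lower degree})$ be the symmetric function with
$$
\langle g_\nu,f\rangle=\bigl(X_\nu f(x_1,\ldots,x_k)\bigr)\big|_{x=0}
\qquad\text{for all }f\in\hat\Lambda\,.
$$
Let $G_\lambda=s_\lambda+(\text{terms of higher degree})$ be the dual basis of $\hat\Lambda$,
and define $g_{\nu/\lambda}\in\Lambda$ by
$\langle g_{\nu/\lambda},f\rangle=\langle g_\nu,G_\lambda f\rangle$.
\end{definition}

The coefficient $c_{\lambda\mu}^\nu$ in~\eqref{eq:skew} is
$\langle g_\nu,G_\lambda G_\mu\rangle$, so it is also the coefficient of $G_\nu$ in
$G_\lambda G_\mu$.

\begin{prop}\label{prop:K}
For $F=x+y-xy$, the $G_\lambda$ are the stable Grothendieck polynomials, and $g_{\nu/\lambda}$
is the generating function of reverse plane partitions studied in~\cite{LMS}.
\end{prop}

\begin{proof}
Here $X_i=\pi_i-1$, where $\pi_if=\partial_i((1-x_{i+1})f)$. The operator $\pi_i$ sends the
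Grothendieck polynomial $\mathfrak G_w$ to $\mathfrak G_{w\tau_i}$ if $w\tau_i<w$, and fixes
it otherwise. Hence, when $v\tau_i>v$, the coefficient of $\mathfrak G_v$ in $X_if$ is the
coefficient of $\mathfrak G_{v\tau_i}$ in $f$. The constant term of a polynomial is its
coefficient of $\mathfrak G_{\rm id}$. It follows that $(X_\nu f)|_{x=0}$ is the coefficient in
$f$ of the Grassmannian Grothendieck polynomial of shape $\nu$, which is the stable
Grothendieck polynomial in $k$ variables~\cite{Buch}. This proves the first claim.
The second follows because the generating function of skew reverse plane partitions is known to
satisfy~\eqref{eq:skew}; see~\cite[Section 3.2]{LMS}.
\end{proof}

\begin{example}\label{ex:small}
For the law~\eqref{eq:hyp} one finds $g_{(r)}=s_{(r)}$ and
$$
g_{11}=s_{11}-as_1\,,\qquad g_{21}=s_{21}-as_2-bs_1\,,\qquad
g_{22}=s_{22}-as_{21}+a^2s_2+ab\,s_1\,.
$$
Some skew expansions are
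$$
g_{21/1}=g_2+g_{11}+a\,g_1\,,\qquad g_{22/1}=g_{21}+2b\,g_1\,,\qquad
g_{31/1}=g_3+g_{21}+a\,g_2+b\,g_1\,.
$$
\end{example}

\begin{remark}
The operators $X_1,\ldots,X_{n-1}$ commute with multiplication by symmetric polynomials in
$x_1,\ldots,x_n$. So $\{g_\nu\}_{\nu\in\Y}$ and $\{s_\nu\}_{\nu\in\Y}$ have the same span.
Consequently, in an oriented cohomology theory with law $F$, the $G_\lambda$ with $\lambda\in\Y$
give a basis for the ring of ${\rm Gr}(k,n)$, and the other $G_\lambda$ vanish there.
In the hyperbolic case the vectors $T_\lambda$ below form a parabolic Kazhdan-Lusztig
basis~\cite{FKK}. Kazhdan-Lusztig duality then identifies the $G_\lambda$, up to normalization,
with the Schubert classes of~\cite{LZ}, which are the classes of Zelevinsky's small
resolutions of Schubert varieties~\cite{LSZZ}. Our proofs do not use this remark.
\end{remark}

\subsection{Cup diagrams}

\begin{lemma}\label{lem:hecke}
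For the law~\eqref{eq:hyp}, the Demazure operators satisfy the Hecke relations
\begin{equation}\label{eq:hecke}
X_i^2=aX_i\,,\qquad X_iX_{i+1}X_i-bX_i=X_{i+1}X_iX_{i+1}-bX_{i+1}\,.
\end{equation}
\end{lemma}

\begin{proof}
This is known~\cite{LZ}, and we check it in our conventions. Put
$P_{ij}=1+ax_i+bx_ix_j$. The first relation follows from $\partial_1P_{12}=a$. As operators,
$\partial_2P_{12}=P_{13}\partial_2+bx_1$ and $\partial_1P_{23}=P_{13}\partial_1-(a+bx_3)$.
Since $\partial_1(x_1P_{23})=1$ and $\partial_2((a+bx_3)P_{12})=-b$, both sides of the second
relation for $i=1$ equal $P_{12}P_{13}P_{23}\,\partial_1\partial_2\partial_1$.
\end{proof}

Until the end of Section~\ref{sec:webs} we use the law~\eqref{eq:hyp} with
$$
R=\ZZ[t,t^{-1}]\,,\qquad a=t+t^{-1}\,,\qquad b=1\,.
$$
On linear combinations of words in an ordered alphabet, let $E_i$ act on the letters in
positions $i$ and $i+1$ by
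\begin{equation}\label{eq:E}
pp\mapsto0\,,\qquad qp\mapsto pq+t\cdot qp\,,\qquad pq\mapsto t^{-1}(pq+t\cdot qp)\qquad(p<q)\,.
\end{equation}
This is the usual action of the Hecke algebra on tensor space, and the $E_i$
satisfy~\eqref{eq:hecke}. We use $\otimes$ for concatenation.

Let $\T$ be the span of the words $\sigma(\lambda)$, for $\lambda\in\Y$. Match the letters of
$\sigma(\lambda)$ as parentheses, with $0$ opening and $1$ closing. The unmatched letters form
a word $1^\alpha0^\beta$. The \emph{cup diagram} $T_\lambda\in\T$ is the sum, over all sets $S$
of matched pairs, of $t^{|S|}$ times the word obtained from $\sigma(\lambda)$ by interchanging
the two letters of each pair in $S$. For example, if $k=m=2$ then
$$
T_{(2,2)}=0011+t\cdot0101+t\cdot1010+t^2\cdot1100\,.
$$
By triangularity the $T_\lambda$ form a basis of $\T$. It is the dual canonical basis of
Frenkel and Khovanov~\cite{FK}.

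\begin{lemma}\label{lem:cup}
We have $T_\lambda=E_\lambda T_\emptyset$. If $f$ is a symmetric polynomial in
$x_1,\ldots,x_k$, then the linear map $\Phi_f$ on $\T$ with $\Phi_f(T_\lambda)=X_\lambda f$
satisfies $\Phi_fE_i=X_i\Phi_f$ for $1\leq i<n$.
\end{lemma}

\begin{proof}
On binary words, $E_i$ is the \emph{cap} that sends $10,01,00,11$ to the scalars $1,t^{-1},0,0$,
followed by insertion of the \emph{cup} $01+t\cdot10$. Capping one end of a cup with an adjacent
letter transfers that letter to the other end, with coefficient one. Suppose that
$\sigma(\lambda)$ has $10$ in positions $i,i+1$. Then $E_i$ creates a cup there.
If both letters were matched, it also joins their partners by a cup. If only one was matched,
it transfers the unmatched letter to the position of the partner. In every case the result
is the cup diagram of the word with $01$ in positions $i,i+1$. This proves the first claim.

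Consider the universal module for the relations~\eqref{eq:hecke} generated by a vector $v$
with $E_iv=0$ for $i\neq k$. Modulo shorter products, the $E_i$ square to zero and satisfy the
braid relations. So this module is spanned by the $E_\lambda v$, which correspond to the
minimal representatives of $S_n/(S_k\times S_m)$. By the first claim, $v\mapsto T_\emptyset$
is an isomorphism onto $\T$. Since $X_if=0$ for $i\neq k$, there is also a module map with
$v\mapsto f$, and this map is $\Phi_f$.
\end{proof}

\subsection{A Leibniz rule on words}

We now use words of length $2n$ in the letters $1,2,3$. Let $D$ be the linear map on binary
words given by the substitution
$$
0\mapsto12+t\cdot21\,,\qquad1\mapsto23+t\cdot32\,.
$$
Let $\sigma_{12}(\lambda)$ and $\sigma_{23}(\lambda)$ be the word $\sigma(\lambda)$ with its
letters $0,1$ renamed as $1,2$ and as $2,3$, respectively. The linear map $\pr$ sends
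$\sigma_{12}(\lambda)\,\sigma_{23}(\mu)$ to $\sigma(\lambda)\otimes\sigma(\mu)\in\T\otimes\T$,
and sends all other words to zero. Finally, set
\begin{equation}\label{eq:Z}
Z=\prod_{1\leq i<j\leq n}\bigl(E_{i+j-1}+(x_j\ominus x_i)\bigr)\,,
\end{equation}
where factors with smaller $j-i$ act first. Replacing each factor by the corresponding
transposition gives a reduced word for the permutation that moves the letters in odd
positions to the left half.

The next proposition is a form of the Grassmannian puzzle rule of~\cite{KZ}. In it,
$\Phi_f\otimes\Phi_h$ sends $v\otimes v'$ to $\Phi_f(v)\Phi_h(v')$, and all maps are extended
linearly over power series in $x$.

\begin{prop}\label{prop:leibniz}
For symmetric polynomials $f,h$ in $x_1,\ldots,x_k$ and $\nu\in\Y$,
$$
X_\nu(fh)=(\Phi_f\otimes\Phi_h)(\pr ZD\,T_\nu)\,.
$$
\end{prop}

\begin{proof}
For $v\in\T$, put $\Psi(v)=(\Phi_f\otimes\Phi_h)(\pr ZDv)$. By Lemma~\ref{lem:cup}, it is
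enough to prove that $\Psi(T_\emptyset)=fh$ and $X_i\Psi=\Psi E_i$.

For the first statement we count inversions. The word $(23)^k(12)^m$ has $\binom n2+2km$
inversions, and every other word in $DT_\emptyset$ has more. A word that survives $\pr$ has at
most $2km$ inversions, with equality only for $2^k1^m3^k2^m$. Each of the $\binom n2$ factors
of $Z$ removes at most one inversion, and it does so by interchanging two letters with
coefficient one. So the only possible contribution starts from $(23)^k(12)^m$ and makes an
interchange at every factor. These interchanges do produce $2^k1^m3^k2^m$, and the count shows
that each removes an inversion. Thus $\pr ZDT_\emptyset=T_\emptyset\otimes T_\emptyset$, as required.

Now fix $i$ and put $u=x_{i+1}\ominus x_i$. By~\eqref{eq:dem}, we must show that
$\tau_i\Psi(v)=\Psi((1+uE_i)v)$. The maps $\Phi_f$ and $\Phi_h$ have this property, and $\pr$
intertwines $E_i$ and $E_{n+i}$ with the actions of $E_i$ on the two tensor factors.
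It therefore suffices to prove
\begin{equation}\label{eq:exchange}
(1+uE_i)(1+uE_{n+i})\,(\tau_iZ)\,D=ZD\,(1+uE_i)\,,
\end{equation}
where $\tau_i$ acts on the coefficients of $Z$.

The relations~\eqref{eq:hecke} give the Yang-Baxter equation
$$
(1+\xi E_1)(1+(\xi\oplus\eta)E_2)(1+\eta E_1)=(1+\eta E_2)(1+(\xi\oplus\eta)E_1)(1+\xi E_2)\,.
$$
Take a reduced wiring diagram with a variable on each wire. To a crossing in position $l$,
with $\xi$ on its left outgoing wire and $\eta$ on its right outgoing wire, assign the operator
$1+(\eta\ominus\xi)E_l$. By the Yang-Baxter equation, the product of these operators depends
only on the initial and final orders of the wires. This is an identity of rational functions,
and we apply it to wires labeled $x_j$ and $y_j=-a-1/x_j$. For $j\neq l$,
$$
y_l\ominus y_j=x_l\ominus x_j\qquad\text{and}\qquad y_j\ominus x_l=1/(x_l\ominus x_j)\,.
$$
Hence $Z$ is $\prod_{j<l}(x_l\ominus x_j)$ times the operator of a diagram leading from
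$(x_1,y_1,\ldots,x_n,y_n)$ to $(x_1,\ldots,x_n,y_1,\ldots,y_n)$.

Write $Z=Z'(E_{2i}+u)$. The scalar factor of $Z'$ is invariant under $\tau_i$, and the diagram
of $Z'$ starts with $x_i,x_{i+1},y_i,y_{i+1}$ in positions $2i-1,\ldots,2i+2$. It follows that
$$
(1+uE_i)(1+uE_{n+i})(\tau_iZ')=Z'(1+uE_{2i-1})(1+uE_{2i+1})\,.
$$
Since $\tau_iu=-u/(1+au)$, this reduces~\eqref{eq:exchange} to the identity
\begin{equation}\label{eq:local}
(1+uE_1)(1+uE_3)\Bigl(E_2-\frac u{1+au}\Bigr)Dv=(E_2+u)\,D\,(1+uE_1)v
\end{equation}
for the four words $v=00,11,10,01$. In these four cases let $\epsilon=0,0,1,t^{-1}$. Put
$$
A=Dv\,,\qquad B=D(01+t\cdot10)\,,\qquad
\Delta=123+t\,(132+213)+t^2\,(231+312)+t^3\cdot321\,.
$$
Expanding by~\eqref{eq:E} gives
\begin{align*}
E_1A&=E_3A=aA\,,& DE_1v&=\epsilon B\,,\\
E_1E_2A&=A+\epsilon\,(\Delta\otimes2)\,,& E_3E_2A&=A+\epsilon\,(2\otimes\Delta)\,,\\
E_3(\Delta\otimes2)&=B\,,& E_2B&=\Delta\otimes2+2\otimes\Delta\,.
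\end{align*}
So the left side of~\eqref{eq:local} is
$$
E_2A+u(2A+\epsilon E_2B)+u^2(aA+\epsilon B)-u(1+au)A=(E_2+u)(A+u\epsilon B)\,,
$$
which is the right side.
\end{proof}

It remains to expand $\pr ZD\,T_\nu$ in the basis $T_\lambda\otimes T_\mu$. Doing so one word
at a time introduces signs, since already $01=T_{(1)}-tT_\emptyset$ when $k=m=1$.
Webs let us avoid them.

\section{Webs}\label{sec:webs}

\subsection{Webs and Yamanouchi words}

We recall what we need from~\cite{Kup,KK}. A \emph{web} is a directed graph drawn without
crossings below a horizontal axis, and considered up to isotopy. Its \emph{boundary points}
lie on the axis and have degree one. Every other vertex has degree three and is a source or a
sink. Circles without vertices are allowed. A boundary point has \emph{type} $+$ if its edge
points towards the axis, and type $-$ otherwise. A face that does not touch the axis is a
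\emph{bigon} if it has two sides and a \emph{square} if it has four. We call a web
\emph{anchored} if each of its components meets the axis, and \emph{reduced} if it is anchored
and has no bigon or square.

The letters of type $+$ are $1<2<3$, and the letters of type $-$ are the sets
$[12]<[13]<[23]$. The \emph{weight} of a word records how often each of the digits $1,2,3$
occurs in it, modulo $(1,1,1)$. We call a word \emph{Yamanouchi} if its weight is zero and every
prefix has at least as many ones as twos, and at least as many twos as threes.

A web $W$ has an \emph{evaluation} $\ev(W)$, a linear combination of words whose letters have
the types of the boundary points. It is computed by cutting $W$ into elementary pieces and
composing weight-preserving linear maps from bottom to top. We use the normalization
of~\cite{KK}, with $t=v^{-1}$, and need only the following values.

\begin{itemize}
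\item A \emph{fork} splits one strand into two strands of the other type. It sends
$r$ to $pq+t\cdot qp$, where $pq\to r$ is one of the fork rules listed below.
\item A \emph{double fork} merges two adjacent strands of type $+$ and splits them again.
It acts by~\eqref{eq:E}.
\item An \emph{exchange} joins two adjacent strands of different types by a horizontal edge,
and interchanges their types. If the digit $c$ belongs to the set $S$, it sends
$cS$ to $Sc$ and $Sc$ to $cS$.
\end{itemize}

To \emph{collapse} a bigon, delete its vertices and sides and join the two loose ends.
To \emph{resolve} a square, delete its vertices and sides and join the four loose ends in
adjacent pairs, in one of the two possible ways. Evaluation satisfies
\begin{equation}\label{eq:skein}
\begin{aligned}
\ev(W)&=a\,\ev(W')&&\text{if $W'$ arises by collapsing a bigon of $W$,}\\
\ev(W)&=\ev(W')+\ev(W'')&&\text{if $W',W''$ are the resolutions of a square of $W$.}
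\end{aligned}
\end{equation}

The \emph{growth algorithm} hangs a strand from each letter of a Yamanouchi word $w$, and then
rewrites adjacent letters by the following rules. Each rule attaches the indicated piece below
the two strands involved.
$$
\begin{array}{llll}
\text{fork:}&1\,2\to[12]&1\,3\to[13]&2\,3\to[23]\\
&[12][13]\to1&[12][23]\to2&[13][23]\to3\\[3pt]
\text{exchange:}&1\,[13]\to[13]\,1\quad&2\,[23]\to[23]\,2\quad&2\,[13]\to[23]\,1\\
&[12]\,2\to2\,[12]&[13]\,3\to3\,[13]&[13]\,2\to3\,[12]\\[3pt]
\text{arc:}&1\,[23]\to\emptyset&[12]\,3\to\emptyset
\end{array}
$$

\begin{theorem}[\cite{Kup,KK}]\label{thm:KK}
Every sequence of growth rules applied to a Yamanouchi word $w$ passes through Yamanouchi
words and, when continued as long as possible, ends at the empty word. The resulting web $W_w$
does not depend on the sequence. The map $w\mapsto W_w$ is a bijection from Yamanouchi words to
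reduced webs. Moreover, $\ev(W_w)-w$ is a combination of words that come after $w$ in
lexicographic order.
\end{theorem}

\subsection{Reductions}

A careless resolution can detach a circle. Its value $t^2+1+t^{-2}=a^2-1$ would destroy
positivity in $a$, so we show that this can be avoided. Call a square \emph{safe} if both of
its resolutions are anchored.

\begin{lemma}\label{lem:safe}
An anchored web that is not reduced has a bigon or a safe square.
\end{lemma}

\begin{proof}
Suppose that $W$ is anchored, has no bigon, and has an unsafe square $S$. In one resolution of
$S$, one of the two new arcs lies in a component $K$ that misses the axis. Since $W$ is anchored,
the component of the other arc meets the axis, as do all remaining components. So everything
except $K$ lies in a single face of $K$, and this face borders the new arc of $K$.
Let $V(S)$ be the vertex set of $K$. It is nonempty, since otherwise $W$ would have a bigon.
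Every vertex of $W$ outside $V(S)$ is joined to the axis by a path in $W$ that avoids $V(S)$.

View $K$ on the sphere. By Euler's formula, the sum of $6-(\text{number of sides})$ over its
faces is $12$. The faces along the new arc contribute at most $8$. Since $K$ is bipartite,
some other face has two or four sides. That face is a face of $W$, so it is a square $S'$ with
vertices in $V(S)$. If $S'$ is also unsafe, then every path from $V(S')$ to the axis passes
through $S'$. Hence $V(S')\subseteq V(S)$, and the inclusion is strict because $V(S')$ omits
the vertices of $S'$. Repeating the argument leads to a safe square.
\end{proof}

\begin{definition}
Mark, once and for all and in any way, one bigon or safe square in each anchored web that is not
reduced. A \emph{reduction} $\rho$ of an anchored web is a sequence of steps ending at a reduced
web, where each step collapses the marked bigon or chooses one of the two resolutions of the
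marked square. Let $d(\rho)$ be the number of bigons collapsed, and let $w(\rho)$ be the
Yamanouchi word of the final web.
\end{definition}

Each step keeps the web anchored and removes vertices. By~\eqref{eq:skein},
\begin{equation}\label{eq:red}
\ev(W)=\sum_\rho a^{d(\rho)}\ev(W_{w(\rho)})\,,
\end{equation}
where $\rho$ runs over the reductions of $W$.

\subsection{Webs to cup diagrams}

Let $\delta(\nu)$ be the word obtained from $\sigma(\nu)$ by the substitution $0\mapsto12$,
$1\mapsto23$. For $\lambda,\mu,\nu\in\Y$, the words
$$
w_\nu=1^k\,\delta(\nu)\,3^m\qquad\text{and}\qquad
w_{\lambda\mu}=1^k\,\sigma_{12}(\lambda)\,\sigma_{23}(\mu)\,3^m
$$
are Yamanouchi, of length $3n$. Let $\md$ be the linear map that sends $1^kz\,3^m$ to $z$, and
sends words not of this form to zero.

\begin{prop}\label{prop:proj}
Let $w$ be a Yamanouchi word of length $3n$ in the letters $1,2,3$.
\begin{enumerate}
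\item[(a)] If $w=w_\nu$, then $\md\ev(W_w)=DT_\nu$.
\item[(b)] If $w=w_{\lambda\mu}$, then $\pr\md\ev(W_w)=T_\lambda\otimes T_\mu$.
\item[(c)] If $w$ is not of the form $w_{\lambda\mu}$, then $\pr\md\ev(W_w)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(p,q,r)$ be one of the triples
$$
(1,\,2,\,[12])\,,\qquad(2,\,3,\,[23])\,,\qquad([12],\,[23],\,2)\,.
$$
For each triple the growth rules include $pq\to r$, together with $pr\to rp$ or $rq\to qr$.
So any factor $p\,r^jq$ can be rewritten as $r^{j+1}$. Take $\sigma(\kappa)$ written in the
letters $p,q$, and treat its matched pairs in this way, innermost first. The result is a word
$u(\kappa)$ in $p,q,r$ in which every $q$ precedes every $p$. Thus
\begin{itemize}
\item[$(*)$] $u(\kappa)$ is lexicographically last among the words obtained from it by
rearranging its letters $p$ and $q$.
\end{itemize}
Let $\Gamma_\kappa$ be the linear map of the pieces just attached. Its forks send $r$ to
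$pq+t\cdot qp$, and its exchanges move $r$ past either $p$ or $q$ with coefficient one.
Therefore $\Gamma_\kappa(u(\kappa))$ is $T_\kappa$, written in the letters $p,q$.

(a) Rewrite the $n$ pairs of $\delta(\nu)$ as $[12]$ or $[23]$. The forks so attached act
as $D$ on words in these two letters. Continuing with the third triple, we reach the
Yamanouchi word $w'=1^ku(\nu)3^m$. Suppose that $1^kz\,3^m$ occurs in $\ev(W_{w'})$.
Then $z$ has the same types and weight as $u(\nu)$, and so the same number of each digit.
Every letter of $u(\nu)$ contains the digit $2$, so the same holds for $z$. Hence $z$ is
obtained from $u(\nu)$ by rearranging $p$ and $q$. By $(*)$ and Theorem~\ref{thm:KK},
$z=u(\nu)$ and its coefficient is one. Applying $\Gamma_\nu$ and then $D$ gives the claim.

(b) Use the first triple on $\sigma_{12}(\lambda)$ and the second on $\sigma_{23}(\mu)$, to
reach $w'=1^ku(\lambda)u(\mu)3^m$. The maps $\Gamma_\lambda$ and $\Gamma_\mu$ preserve the
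number of each digit. So a word $1^kz_1z_23^m$ of $\ev(W_{w'})$, split in the same way,
contributes after $\pr$ only if $z_1$ avoids the digit $3$ and $z_2$ avoids the digit $1$.
Since the weight is zero, $z_1$ has as many ones as $u(\lambda)$, and $z_2$ has as many threes
as $u(\mu)$. Both are therefore rearrangements as in $(*)$. By Theorem~\ref{thm:KK} only $w'$
contributes, with coefficient one, and it gives $T_\lambda\otimes T_\mu$.

(c) Let $z$ be a word occurring in $\ev(W_w)$. We claim that for each $j$, the first $j$
letters of $w$ include at least as many ones, and at most as many threes, as the first $j$
letters of $z$. To see this, apply growth rules inside this prefix of $w$ for as long as
possible. Any remaining prefix starts with $1$ or $[12]$, by the Yamanouchi property. A rule
applies whenever one of these two letters is followed by one of the other four. So the remaining
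prefix uses only $1$ and $[12]$. The weight of any word of the same types is obtained from its weight by
subtracting a nonnegative combination of $(1,-1,0)$ and $(0,1,-1)$. The attached pieces preserve
weight, and the claim follows.

Now suppose that $z$ survives $\pr\md$, and apply the claim with $j=k$, $k+n$ and $k+2n$.
We find that $w$ starts with $1^k$, that its first $k+n$ letters include all $n$ ones and no
three, and that it ends with $3^m$. So $w$ has the form $w_{\lambda\mu}$.
\end{proof}

\section{Dual approach to the hyperbolic LR rule}

From now on $a$ and $b$ are independent indeterminates, and $F=F_{a,b}$.

\begin{definition}
Let $\nu\in\Y$, and let $J$ be a set of pairs $(i,j)$ with $1\leq i<j\leq n$. Start with the
reduced web of the word $w_\nu$. For each pair $i<j$ not in $J$, in order of increasing $j-i$,
attach a double fork on top of the boundary points $k+i+j-1$ and $k+i+j$. Call the resulting
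anchored web $\W_{\nu,J}$. Let $\Red_{\lambda\mu}^\nu(J)$ be the set of reductions $\rho$ of
$\W_{\nu,J}$ with $w(\rho)=w_{\lambda\mu}$.
\end{definition}

We first compute the coefficients in the Leibniz rule for $X_\nu$. In the algebraic model
of~\cite{CZZ,GZ}, these are the structure constants of the torus-equivariant theory,
with the $x_i$ as equivariant parameters.

\begin{theorem}\label{thm:equiv}
For $\nu\in\Y$ and symmetric power series $f,h$ in $x_1,\ldots,x_k$,
\begin{equation}\label{eq:leib}
X_\nu(fh)=\sum_{\lambda,\mu\in\Y}C_{\lambda\mu}^\nu\,(X_\lambda f)\,(X_\mu h)\,,
\end{equation}
where
\begin{equation}\label{eq:C}
C_{\lambda\mu}^\nu=\sum_J\ \sum_{\rho\in\Red_{\lambda\mu}^\nu(J)}
a^{d(\rho)}\,b^{(|\nu|-|\lambda|-|\mu|+|J|-d(\rho))/2}\prod_{(i,j)\in J}(x_j\ominus x_i)\,.
\end{equation}
Every exponent of $b$ in this sum is a nonnegative integer.
\end{theorem}

\begin{proof}
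We may assume that $f$ and $h$ are homogeneous with integer coefficients. First let $b=1$ and
$a=t+t^{-1}$. Expand~\eqref{eq:Z} as $Z=\sum_JZ_J\prod_{(i,j)\in J}(x_j\ominus x_i)$, where
$Z_J$ is the product of the $E_{i+j-1}$ over the pairs not in $J$. By
Proposition~\ref{prop:proj}(a), $Z_JDT_\nu=\md\ev(\W_{\nu,J})$. Equation~\eqref{eq:red} and
parts (b) and (c) then give
$$
\pr Z_JD\,T_\nu=\sum_{\lambda,\mu\in\Y}\ \sum_{\rho\in\Red_{\lambda\mu}^\nu(J)}
a^{d(\rho)}\;T_\lambda\otimes T_\mu\,.
$$
Proposition~\ref{prop:leibniz} now yields~\eqref{eq:leib}. Since $t+t^{-1}$ is
transcendental, the identity holds for an indeterminate $a$ and $b=1$.

Substitute $b^{1/2}x_i$ for $x_i$ and $b^{-1/2}a$ for $a$. This turns $x_j\ominus x_i$ and
$X_\lambda f$, computed for $F_{a,1}$, into $b^{1/2}(x_j\ominus x_i)$ and
$b^{(\deg f-|\lambda|)/2}X_\lambda f$, computed for $F_{a,b}$. We obtain~\eqref{eq:leib}
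and~\eqref{eq:C} over $\ZZ[a,b^{\pm1/2}]$.

It remains to control the exponents. The matrix $(X_\lambda s_\kappa)_{\lambda,\kappa\in\Y}$ is
unitriangular at $x=0$, so it is invertible over $\ZZ[a,b][[x]]$. Taking Schur polynomials for
$f$ and $h$ in~\eqref{eq:leib} therefore shows that $C_{\lambda\mu}^\nu\in\ZZ[a,b][[x]]$.
In particular, the terms of~\eqref{eq:C} with a nonintegral exponent sum to zero. But each
$x_j\ominus x_i$ is a rational function that is positive when $a>0$, $b\geq0$ and
$0<x_1<\cdots<x_n$. So there are no such terms. If the least exponent were $-s<0$, then
multiplying by $b^s$ and setting $b=0$ would make a nonempty sum of positive functions vanish,
which is impossible.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F=(x+y+axy)/(1-bxy)$, and choose any $k$ and $m$ with $\nu\in\Y$. The coefficient of
$g_\mu$ in $g_{\nu/\lambda}$ is zero unless $\lambda,\mu\in\Y$, in which case it equals
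$$
\sum_\rho a^{d(\rho)}\,b^{(|\nu|-|\lambda|-|\mu|-d(\rho))/2}\ \in\ \mathbb N[a,b]\,.
$$
The sum is over the reductions $\rho$ of $\W_{\nu,\emptyset}$ that end at the web of the
Yamanouchi word $1^k\,\sigma_{12}(\lambda)\,\sigma_{23}(\mu)\,3^m$.
\end{theorem}

\begin{proof}
Take $f=G_\lambda$ and $h=G_\mu$ in Theorem~\ref{thm:equiv}, and set $x=0$. The left side
becomes $c_{\lambda\mu}^\nu$. On the right, $X_\kappa G_\lambda$ becomes one if $\kappa=\lambda$
and zero otherwise, and likewise for $G_\mu$. The terms with $J\neq\emptyset$ vanish.
\end{proof}

\begin{example}
Let $k=m=1$ and $\nu=(1)$, so that $w_\nu=112233$. Its web has a central vertex joined to
three forks, which end at the boundary points $\{2,3\}$, $\{4,5\}$ and $\{1,6\}$. A double
fork at the points $3,4$ creates one square. Each resolution is a pair of tripods, and their
words are $112323=w_{(1),\emptyset}$ and $121233=w_{\emptyset,(1)}$. For $J=\{(1,2)\}$ nothing
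is attached, and $112233=w_{(1),(1)}$. We recover
$$
X_1(fh)=(X_1f)\,h+f\,(X_1h)+(x_2\ominus x_1)(X_1f)(X_1h)\,.
$$
\end{example}

\begin{remark}
Put $e=|\nu|-|\lambda|-|\mu|$. At $(a,b)=(-1,0)$, Theorem~\ref{thm:main} gives $(-1)^e$ times
the number of reductions in $\Red_{\lambda\mu}^\nu(\emptyset)$ with $d(\rho)=e$. By
Proposition~\ref{prop:K} and~\cite{LMS}, these reductions are equinumerous with the column
$\lambda$-Yamanouchi set-valued tableaux of shape $\mu$ and weight $\nu-\lambda$. We do not
construct a bijection. The reductions with fewer bigons account for the terms that
$K$-theory does not see.
\end{remark}

\section{Other formal group laws}

We finish by showing that positivity extends no further.

\begin{theorem}\label{thm:converse}
Let $F$ be a formal group law over $\mathbb R$. All $c_{\lambda\mu}^\nu$ are nonnegative if and
only if $F=F_{a,b}$ with $a,b\geq0$. All $(-1)^{|\nu|-|\lambda|-|\mu|}c_{\lambda\mu}^\nu$ are
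nonnegative if and only if $F=F_{a,b}$ with $a\leq0\leq b$.
\end{theorem}

\begin{proof}
Replacing $F$ by $-F(-x,-y)$ multiplies $c_{\lambda\mu}^\nu$ by $(-1)^{|\nu|-|\lambda|-|\mu|}$
and turns $F_{a,b}$ into $F_{-a,b}$. So we need only prove the first statement, one direction of
which is Theorem~\ref{thm:main}. For the other, we compute $c_{(4),(4)}^{(s,j)}$ for $j\leq2$.

Take $k=2$, and let $f(x,z)$ be a symmetric series of order at least $4$. We claim that
\begin{equation}\label{eq:tworow}
\langle g_{(s,j)},f\rangle=[x^jz^{s+1}]\,(z\ominus x)f(x,z)\qquad(0\leq j\leq2,\ s\geq j)\,,
\end{equation}
where brackets extract a coefficient. Put $h_0(z)=f(x_1,z)$ and
$$
h_c(z)=\frac{h_{c-1}(z)-h_{c-1}(x_{c+1})}{z\ominus x_{c+1}}\,,
$$
so that $X_{s+1}\cdots X_2f=h_s(x_{s+2})$. The remaining operator $X_j\cdots X_1$ involves only
$x_1,\ldots,x_{j+1}$. Setting the other variables to zero turns $h_s(x_{s+2})$ into
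$[z^{s-j}]\,h_j(z)$. The variable $x_c$ can be set to zero as soon as $X_c$ has acted, and
$P(x,0)=1$. So we may replace $X_j\cdots X_1$ by $\partial_j\cdots\partial_1$, and only terms of
degree $j$ in $x_1,\ldots,x_{j+1}$ matter. The subtracted terms $h_0(x_2)$ and $h_1(x_3)$ have
order at least $3$, and can be dropped. Working with Laurent series in $z$, we get
$$
\langle g_{(s,j)},f\rangle=[z^{s-j}]\ \partial_j\cdots\partial_1\,
\frac{(z\ominus x_1)f(x_1,z)}{(z\ominus x_1)\cdots(z\ominus x_{j+1})}\,\bigg|_{x=0}\,.
$$
The denominator is symmetric and equals $z^{j+1}$ at $x=0$. On a series in $x_1$ alone,
$\partial_j\cdots\partial_1$ followed by evaluation at zero extracts the coefficient of $x_1^j$.
This proves~\eqref{eq:tworow}.

Taking $f=G_{(4)}$ in~\eqref{eq:tworow} gives $(z\ominus x)\,G_{(4)}(x,z)\equiv z^5$ modulo
$x^3$. The coefficients with $s<j$ vanish here because the product has order $5$.
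Taking $f=G_{(4)}^2$ then gives
\begin{equation}\label{eq:c44}
c_{(4),(4)}^{(s,j)}=[x^jz^{s+1}]\,\frac{z^{10}}{z\ominus x}\qquad(j\leq2)\,.
\end{equation}

Let $\omega(z)=\frac{\partial F}{\partial y}(z,0)=\sum_{r\geq0}a_rz^r$, where $a_0=1$. The
logarithm $\ell(x)=x-\frac{a_1}2x^2+\cdots$ of $F$ satisfies $\ell'=1/\omega$, so $\omega$
determines $F$. From $\ell(z\ominus x)=\ell(z)-\ell(x)$ we obtain
$$
\frac1{z\ominus x}=\exp\Bigl(-\ell(x)\,\omega(z)\frac d{dz}\Bigr)\frac1z
=\frac1z+\frac{\omega}{z^2}\,x
+\frac{\omega}{z^3}\Bigl(\omega-\frac{z\omega'}2-\frac{a_1z}2\Bigr)x^2+\cdots.
$$
The last expression in parentheses is $1-\sum_{i\geq3}(\frac i2-1)a_iz^i$.
By~\eqref{eq:c44},
$$
c_{(4),(4)}^{(7+r,1)}=a_r\qquad\text{and}\qquad
c_{(4),(4)}^{(6+r,2)}=a_r-\sum_{i=3}^r\Bigl(\frac i2-1\Bigr)a_i\,a_{r-i}\,.
$$
Suppose that all of these numbers are nonnegative. The first family gives $a_r\geq0$. In the
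second, the term $i=r$ forces $a_r=0$ for $r\geq5$. The case $r=6$ then forces $a_3=0$, and
the case $r=8$ forces $a_4=0$. So $\omega=1+az+bz^2$ with $a,b\geq0$. This is the series
$\omega$ of $F_{a,b}$, and therefore $F=F_{a,b}$.
\end{proof}

\end{document}
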